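\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\phz}{\varphi_{\mathbb Z}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Eulerian classes and flow polynomials]
{Eulerian equivalence classes and flow polynomials of graphs: Sharp exponential bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Chen and Stanley writes the modular flow polynomial of a graph as a sum over Eulerian equivalence classes of totally cyclic orientations. Weighting each class by its size gives the integral flow polynomial. We extend the decomposition and its reciprocity law to flows with prescribed boundary, and prove a sharp quantitative form of the theorem. For a graph of cycle rank $n$, every class that contributes at $q\ge3$ has at least $\gamma_q^n$ members, where $\gamma_q$ is explicit and optimal for each $q$. At every integer, the integral flow polynomial is at least $(9/8)^n$ times the modular one in absolute value, and $9/8$ is optimal. We also determine when the two polynomials are proportional, a question raised by Beck and Zaslavsky.
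\end{abstract}

\maketitle

\section{Introduction}

Tutte \cite{Tutte1,Tutte2} showed that the nowhere-zero flows modulo $q$ of a graph $G$ are counted by a polynomial $\varphi(G,q)$. He also showed that each of them has a \emph{lift}, that is, a congruent integer flow $f$ with $0<|f(e)|<q$ on all edges. Kochol \cite{Kochol1} proved that such integer flows are counted by a second polynomial $\phz(G,q)$, and that
\begin{equation}\label{Kochol}
(n(G)+1)\,\varphi(G,q)\le\phz(G,q)\le 2^{n(G)}\varphi(G,q),
\end{equation}
where $n(G)$ is the cycle rank. The values at negative integers were interpreted by Beck and Zaslavsky \cite{BZ} for $\phz$, and by Chen and Stanley \cite{CS} and Breuer and Sanyal \cite{BS} for $\varphi$. Reciprocity has since been extended to cell complexes \cite{BBGM}, and polynomiality to flows with prescribed boundary \cite{Kochol2,FRW}. Dvo\v r\'ak, Mohar and \v S\'amal \cite{DMS} gave exponential lower bounds on $\varphi(G,q)$ for $q=3,4,6$ under connectivity hypotheses. For the ratio $\phz/\varphi$, the best general lower bound that we know of is the linear one in \eqref{Kochol}. The purpose of this paper is to replace it by exponential bounds with optimal bases.

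Let $G=(V,E)$ be a finite graph. Loops and parallel edges are allowed, and a loop has two orientations. An orientation is \emph{totally cyclic} if it has no directed cut. Two orientations are \emph{Eulerian equivalent} if they differ on a directed Eulerian subgraph, or equivalently, if they have the same in-degrees. We write $[\rho]$ for the class of $\rho$. For totally cyclic $\rho$, the \emph{local flow polynomials} $\varphi_\rho(G,q)$ and $\bar\varphi_\rho(G,q)$ count the integer flows of $(G,\rho)$ with values in $\{1,\dots,q-1\}$ and in $\{0,\dots,q\}$ respectively. Our starting point is the following theorem. The identities \eqref{Sums} go back to Kochol \cite{Kochol1}.

\begin{thm}[Chen and Stanley \cite{CS}]\label{CS}
Let $G$ be bridgeless, and let $[\rho]$ range over the classes of totally cyclic orientations. Then
\begin{gather}
\varphi(G,t)=\sum_{[\rho]}\varphi_\rho(G,t),\qquad
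\phz(G,t)=\sum_{[\rho]}\#[\rho]\,\varphi_\rho(G,t),\label{Sums}\\
\bar\varphi(G,t):=\sum_{[\rho]}\bar\varphi_\rho(G,t)=(-1)^{n(G)}\varphi(G,-t)=T_G(0,t+1),\label{Rec}
\end{gather}
where $T_G$ is the Tutte polynomial. Each class satisfies $\varphi_\rho(G,-t)=(-1)^{n(G)}\bar\varphi_\rho(G,t)$, $\bar\varphi_\rho(G,0)=1$ and $\bar\varphi_\rho(G,1)=\#[\rho]$.
\end{thm}

We first determine how small a class can be if it contributes to \eqref{Sums} at $t=q$. For $q\ge3$ put
\[
\gamma_q:=\left(\frac{4\,(q-1)^{2q-2}}{q^{q}\,(q-2)^{q-2}}\right)^{1/q}.
\]
Thus $\gamma_3=4/3$, $\gamma_4=3\sqrt3/4$, and $\gamma_q^{\,q}\to4$ as $q\to\infty$.

\begin{thm}\label{Class-Thm}
Let $G$ be bridgeless and let $q\ge3$ be an integer. If $\varphi_\rho(G,q)\ne0$, then
\[
\#[\rho]\ge\gamma_q^{\,n(G)}.
\]
Equivalently, every nowhere-zero flow modulo $q$ has at least $\gamma_q^{\,n(G)}$ lifts. The base is optimal for every $q$: there are graphs with $n(G)\to\infty$ that carry such a flow with only $(\gamma_q+o(1))^{n(G)}$ lifts.
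\end{thm}

For cubic graphs and $q=3$, lifts correspond to perfect matchings of a bipartite graph, and we recover the exponential rate in Voorhoeve's theorem \cite{Voorhoeve}. For $q=2$, lifts are Eulerian orientations, and the analogous bound, with base $3/2$, is due to Schrijver \cite{Schrijver}.

Although $\gamma_q\to1$, the ratio of the two polynomials has an exponential lower bound independent of $q$. It holds on both sides of the reciprocity law.

\begin{thm}\label{Ratio-Thm}
For every bridgeless graph $G$ and every integer $t$,
\begin{equation}\label{Main}
|\phz(G,t)|\ge(9/8)^{n(G)}\,|\varphi(G,t)|.
\end{equation}
The base $9/8$ is optimal: there are graphs with $n(G)\to\infty$ for which the ratio at $t=0$ is $(9/8+o(1))^{n(G)}$. For positive $t$, the base may be replaced by $\exp(1/6)=1.181\ldots$.
\end{thm}

Let $B_3$ be the graph consisting of three parallel edges. Beck and Zaslavsky \cite[Problem 3.5]{BZ} asked, among other things, why $\phz$ is a multiple of $\varphi$ for $B_3$ and $K_4$. We show that these are essentially the only examples.

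\begin{thm}\label{Prop-Thm}
For a bridgeless graph $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\phz(G,t)$ is a constant multiple of $\varphi(G,t)$.
\item[(b)] All classes of totally cyclic orientations have the same size.
\item[(c)] Each block of $G$ reduces to a loop, $B_3$ or $K_4$ by repeatedly contracting an edge that lies in a $2$-edge cut.
\end{enumerate}
\end{thm}

The proofs use an extension of the modular identities of Theorem~\ref{CS} to arbitrary boundaries (Theorem~\ref{Boundary-Thm}). They also use the capacity method of Gurvits \cite{Gurvits}, in the form developed in \cite{AO,SV}. Csikv\'ari and Schweitzer \cite{CSch} applied that method to orientations with given in-degrees. The case $t=0$ of Theorem~\ref{Ratio-Thm} can be restated as follows.

\begin{cor}
Every bridgeless graph satisfies $T_G(0,2)\ge(9/8)^{n(G)}T_G(0,1)$, and the base $9/8$ is optimal.
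\end{cor}

\section{Flow polytopes with prescribed boundary}

Each edge has two \emph{half-edges}. A \emph{fractional orientation} $x$ gives each half-edge a value in $[0,1]$, so that the two values on any edge sum to $1$. Orientations are the $0$-$1$ points, with value $1$ at the head. Let $x_v$ be the vector of values at a vertex $v$, and let $d_x(v)$ be the sum of its entries. For $b\in\R^V$ put $P_b:=\{x\mid d_x=b\}$.

For $S\subseteq V$, let $e(S)$ be the number of edges inside $S$, let $\partial S$ be the set of edges with exactly one end in $S$, and write $b(S)=\sum_{v\in S}b_v$. Call $b$ \emph{interior} if $b(S)=e(S)$ whenever $\partial S=\emptyset$, and $b(S)>e(S)$ otherwise. Thus $d_x$ fails to be interior exactly when some nonempty cut $\partial S$ is \emph{directed}, meaning that $x$ vanishes on all its half-edges in $S$.

By the max-flow min-cut theorem, the map $x\mapsto d_x$ sends the cube of fractional orientations onto the polytope defined by $b(S)\ge e(S)$ and $b(V)=|E|$. Hence $b$ is interior if and only if $P_b$ meets the open cube. In that case $P_b$ has dimension $n(G)$, and its relative interior $P_b^\circ$ is its intersection with the open cube. If $m$ is a positive integer and $mb$ is integral, then $mP_b$ is a lattice polytope by total unimodularity.

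Fix a \emph{boundary} $\beta:V\to\Q/\Z$, and let $\D(G,\beta)$ be the set of interior vectors congruent to $\beta$ modulo $1$. Call $X\subseteq E$ \emph{compatible} if $\beta$ sums to zero on every component of $(V,X)$. The polynomial
\[
\varphi(G,\beta;t):=\sum_{X\text{ compatible}}(-1)^{|E-X|}\,t^{n(V,X)}
\]
is the one studied in \cite{Kochol2,FRW}. For a positive integer $q$ with $q\beta=0$, let $\varphi_b(q)$ and $\bar\varphi_b(q)$ count the points of $P_b^\circ$ and of $P_b$ with values in $\frac1q\Z$.

\begin{thm}\label{Boundary-Thm}
Let $G$ be any graph and $\beta$ any boundary. For $b\in\D(G,\beta)$, the functions $\varphi_b$ and $\bar\varphi_b$ are polynomials of degree $n(G)$, and
\[
\varphi(G,\beta;t)=\sum_{b\in\D(G,\beta)}\varphi_b(t),\qquad
(-1)^{n(G)}\varphi(G,\beta;-t)=\sum_{b\in\D(G,\beta)}\bar\varphi_b(t).
\]
In particular, $|\varphi(G,\beta;0)|=|\D(G,\beta)|$.
\end{thm}

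\begin{proof}
We slice the cube as Breuer and Sanyal \cite{BS} do for $\beta=0$. Let $m$ be the order of $\beta$ and let $q=km$. Consider the assignments of elements of $\frac1q\Z/\Z$ to the half-edges that have sum $0$ on each edge and sum $\beta(v)$ at each vertex $v$. The number of them that vanish outside $X$ is $q^{n(V,X)}$ if $X$ is compatible, and $0$ otherwise. By inclusion-exclusion, $\varphi(G,\beta;q)$ of them are nowhere zero. Taking representatives in $(0,1)$ gives $\varphi(G,\beta;q)=\sum_b\varphi_b(q)$.

As functions of $k$, the numbers $\varphi_b(km)$ and $\bar\varphi_b(km)$ are the open and closed Ehrhart polynomials of $mP_b$. Ehrhart--Macdonald reciprocity gives $\varphi_b(-t)=(-1)^{n(G)}\bar\varphi_b(t)$, and $\bar\varphi_b(0)=1$. The assertions follow.
\end{proof}

Let $\Omega_q(G,\beta)$ and $\Omega_{-q}(G,\beta)$ be the sets of points counted by $\sum_b\varphi_b(q)$ and by $\sum_b\bar\varphi_b(q)$. Then $|\Omega_t(G,\beta)|=|\varphi(G,\beta;t)|$ for $t=\pm q$. We omit $\beta$ when it is zero.

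The elements $b\in\D(G)$ are the in-degree vectors of the classes $[\rho]$ in Theorem~\ref{CS}. Reading $x\in P_b$ at the tails of the arcs of $\rho$ identifies $P_b$ with the polytope of $[0,1]$-valued flows of $(G,\rho)$. So $\varphi_b=\varphi_\rho$ and $\bar\varphi_b=\bar\varphi_\rho$, and the case $\beta=0$ is the decomposition and reciprocity law of Chen and Stanley.

Write $N(b):=\#[\rho]$. The points $x\in\Omega_q(G)$ represent the nowhere-zero flows modulo $q$. The lifts of $x$ are the flows $q(x-y)$, where $y$ is an orientation with $d_y=d_x$, so there are $N(d_x)$ of them. If $\E_t$ denotes the mean over $\Omega_t(G)$, then \eqref{Sums} reads
\begin{equation}\label{Mean}
\phz(G,t)=\varphi(G,t)\cdot\E_t\,N(d_x)\qquad(t\ne0,\ \Omega_t(G)\ne\emptyset).
\end{equation}

\begin{lemma}\label{Uniform}
Let $G$ be bridgeless and $t=\pm q$. Let $w$ be a vertex of degree $d\in\{2,3\}$ with no loop, and let $a\in\{\frac1q,\dots,\frac{q-1}q\}^d$ have integer sum. Then the number of $x\in\Omega_t(G)$ with $x_w=a$ is
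\[
\frac{|\varphi(G,t)|}{|(t-1)\cdots(t-d+1)|}.
\]
Moreover, any given half-edge takes each of the values $\frac1q,\dots,\frac{q-1}q$ on a proportion $1/|t-1|$ of $\Omega_t(G)$.
\end{lemma}

\begin{proof}
For $u\ne w$, let $\beta(u)$ be the sum modulo $1$ of the entries of $a$ on edges joining $w$ to $u$. No nonempty proper subfamily of the entries has integer sum. Hence $\beta(S)=0$ if and only if $S$ contains all or none of the neighbors of $w$. It follows that the polynomial $\psi(t):=\varphi(G-w,\beta;t)$ depends on neither $a$ nor $q$.

Restriction is a bijection from $\{x\in\Omega_t(G)\mid x_w=a\}$ to $\Omega_t(G-w,\beta)$. This is clear for $t=q$. For $t=-q$ we must compare directed cuts. A directed cut of $G$ contains no edge at $w$, so it is a directed cut of $G-w$. Conversely, a directed cut $\partial S$ of $G-w$ has $\beta(S)=0$. It becomes a directed cut of $G$ when $w$ is placed on the side of its neighbors.

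Summing over the $(q-1)\cdots(q-d+1)$ choices of $a$, for all $q\ge d$, gives the polynomial identity $\varphi(G,t)=(t-1)\cdots(t-d+1)\psi(t)$. This proves the first assertion. For the second, subdivide the edge and take $d=2$.
\end{proof}

A \emph{block} is a loop or a maximal loopless connected subgraph with at least one edge and no cut vertex. The classes and polytopes of $G$ are products of those of its blocks, and $n(G)$ is additive over blocks. A loop has one class, of size $2$. It therefore suffices to prove the lower bounds of Theorems~\ref{Class-Thm} and~\ref{Ratio-Thm} for bridgeless blocks other than loops. We call these graphs \emph{nonseparable}. They satisfy
\begin{equation}\label{Degrees}
\sum_{v\in V}(\deg v-2)=2n(G)-2.
\end{equation}

\section{Sizes of Eulerian equivalence classes}

Logarithms are natural. For $0\le s\le1$ put
\[
h(s):=-s\log s-(1-s)\log(1-s),\qquad g(s):=-s\log s+(1-s)\log(1-s).
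\]
The \emph{capacity} of a polynomial $p$ with nonnegative coefficients is $\capa_a(p):=\inf_{z>0}p(z)/z^a$.

A real polynomial is \emph{stable} if it is zero or has no zero with all variables in the open upper half-plane. We use the following standard facts \cite{Wagner}. The elementary symmetric polynomials $\sigma_k$ are stable. Stability is preserved by products, identification of variables, differentiation and real specialization. Finally, a stable polynomial $A+Bu+Cw+Duw$ in the variables $u,w$ satisfies $AD\le BC$.

For $a\in[0,1]^d$ with integer sum $k$, define
\[
\Phi(a):=\log\capa_a(\sigma_k)-\frac12\sum_{i=1}^dh(a_i).
\]
The next lemma and proposition are a version of the Bethe lower bound for stable polynomials \cite{AO,SV}. We include proofs because we need an extra term, obtained from homogeneity as in \cite{CSch}.

\begin{lemma}\label{Contract}
Let $p=A+Bu+Cw+Duw$ be stable and multiaffine with nonnegative coefficients, where $A,B,C,D$ are polynomials in further variables $z$. Then $B+C$ is stable, and for $0\le s\le1$,
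\[
\capa_a(B+C)\ge\exp(-h(s))\,\capa_{(s,1-s,a)}(p).
\]
\end{lemma}

\begin{proof}
We obtain $B+C$ by setting $w=u$, differentiating in $u$, and setting $u=0$. So it is stable. Fix $z>0$, so that $AD\le BC$. Put $u=\lambda r$ and $w=\lambda/r$. The infimum of $p/(u^sw^{1-s})$ over $\lambda>0$ is
\[
\bigl(2\sqrt{AD}+Br+C/r\bigr)r^{1-2s}\le\bigl(\sqrt B\,r^{1-s}+\sqrt C\,r^{-s}\bigr)^2.
\]
The infimum of the right side over $r>0$ is $\exp(2h(s))B^sC^{1-s}$. By the weighted arithmetic-geometric mean inequality, this is at most $\exp(h(s))(B+C)$. Now divide by $z^a$ and take the infimum over $z$.
\end{proof}

\begin{prop}\label{Bethe}
Let $b\in\D(G)$ and $x\in P_b$, and let $s$ be the value of $x$ on any one half-edge. Then
\[
\log N(b)\ge h(s)+\sum_{v\in V}\Phi(x_v).
\]
\end{prop}

\begin{proof}
Take one variable for each half-edge. Start with the product over $v$ of the polynomials $\sigma_{b_v}$ in the variables at $v$. Apply Lemma~\ref{Contract} to the two variables of each edge in turn, except for the edge containing the chosen half-edge. The initial polynomial is homogeneous of degree $|E|$, and each step lowers the degree by one. We are left with a linear form $Bu+Cw$ in which $B+C=N(b)$. Its capacity is at most $B+C$, and the inequality follows.
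\end{proof}

\begin{lemma}\label{Phi}
The function $\Phi$ is unchanged by permuting the entries, or by replacing every $a_i$ by $1-a_i$. Moreover:
\begin{enumerate}
\item[(a)] $\Phi(a,a')\ge\Phi(a,s)+\Phi(1-s,a')$ whenever the right side is defined.
\item[(b)] If $\sum a_i=1$, then $\Phi(a)=\frac12\sum g(a_i)$. For $d=2$, $\Phi$ is identically zero.
\item[(c)] On the triangle $a_1+a_2+a_3=1$, $\Phi$ is concave and vanishes on the boundary. For $d=3$, $\Phi$ is nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
The second invariance follows from the substitution $z_i\mapsto1/z_i$.

(a) Apply Lemma~\ref{Contract} to $\sigma_k(z,u)\,\sigma_l(w,z')$. The resulting polynomial $\sigma_{k-1}(z)\sigma_l(z')+\sigma_k(z)\sigma_{l-1}(z')$ is coefficientwise at most $\sigma_{k+l-1}(z,z')$.

(b) Use $\capa_a(\sigma_1)=\prod a_i^{-a_i}$, $g(1-s)=-g(s)$ and $\Phi(0,\dots,0)=0$.

(c) The concavity is a case of a theorem of Vontobel \cite{Vontobel}; here is a direct check. We have $g''=-1/\omega$, where $\omega(s)=s(1-s)/(1-2s)$. If all $a_i\le\frac12$, then all $g''(a_i)\le0$. If $a_1>\frac12$, then $g''(a_1)=1/\omega(a_2+a_3)$. Since $\omega(s)/s$ increases on $(0,\frac12)$, we have $\omega(a_2+a_3)\ge\omega(a_2)+\omega(a_3)$. The Cauchy--Schwarz inequality then gives
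\[
\frac{(\delta_2+\delta_3)^2}{\omega(a_2+a_3)}\le\frac{\delta_2^2}{\omega(a_2)}+\frac{\delta_3^2}{\omega(a_3)}.
\]
Thus $\sum g''(a_i)\delta_i^2\le0$ whenever $\sum\delta_i=0$. The other statements follow from (b) and symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Class-Thm}]
Put $c:=\Phi(\frac1q,\frac1q,1-\frac2q)$. Lemma~\ref{Phi}(b) gives
\begin{equation}\label{Gamma}
2c=2g(\tfrac1q)-g(\tfrac2q)=h(\tfrac2q)-2h(\tfrac1q)+\tfrac2q\log4=\log\gamma_q.
\end{equation}
Convexity of $y\log y$ gives $\gamma_q^{\,q}\le4$. Together with the concavity of $h$, this yields
\begin{equation}\label{Small}
2c\le\tfrac1q\log4\le h(\tfrac1q).
\end{equation}

We claim that $\Phi(a)\ge(d-2)c$ for every $a\in\{\frac1q,\dots,\frac{q-1}q\}^d$ with integer sum and $d\ge2$. The case $d=2$ is trivial. For $d=3$ we may assume that the sum is $1$. Then $a$ is a convex combination of the permutations of $(\frac1q,\frac1q,1-\frac2q)$, and concavity applies.

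Let $d\ge4$. Suppose that some two entries, say $a_1$ and $a_2$, do not sum to $1$. Choose $s\in(0,1)$ with $a_1+a_2+s\in\Z$. By Lemma~\ref{Phi}(a) and induction,
\[
\Phi(a)\ge\Phi(a_1,a_2,s)+\Phi(1-s,a_3,\dots,a_d)\ge c+(d-3)c.
\]
Otherwise all entries equal $\frac12$, so $q\ge4$, and
\[
\Phi(a)\ge\Phi(\tfrac12,\tfrac12,\tfrac12,\tfrac12)+\Phi(a_3,\dots,a_d)\ge\log\tfrac32+(d-4)c.
\]
Since $\log\frac32>\frac14\log4\ge2c$, the claim follows.

Now let $G$ be nonseparable, $n=n(G)$, and $x\in\Omega_q(G)$. By Proposition~\ref{Bethe}, \eqref{Degrees} and \eqref{Small},
\[
\log N(d_x)\ge h(\tfrac1q)+(2n-2)c\ge n\log\gamma_q.
\]

It remains to prove optimality. Let $M=qm$ and $k=2m$. Take $m$ layers, each consisting of $M$ disjoint arcs. Give the tail of each arc two entry ports and its head two exit ports. Add arcs from a new source to all entry ports of the first layer, and from all exit ports of the last layer to a new sink. Join the $2M$ exit ports of every other layer to the entry ports of the next layer by arcs, according to independent uniformly random bijections. The resulting graph is connected and has cycle rank $mM+2M-1$.

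Give the arcs within layers the value $2$ and all other arcs the value $1$. Since $q$ divides $2M$, this is a nowhere-zero flow modulo $q$. A lift is obtained by subtracting $q$ on a set $X$ of arcs. The set $X$ must contain exactly $k$ arcs at the source and be balanced at every vertex of the layers. In each layer it therefore uses $k$ arcs, with one entry port and one exit port for each. This leaves $\binom Mk4^k$ choices per layer. The choices in two consecutive layers fit together with probability $\binom{2M}k^{-1}$. Hence, for some bijections, the number of lifts is at most
\[
\left(\binom Mk4^k\right)^{m}\binom{2M}k^{1-m}.
\]
By Stirling's formula and \eqref{Gamma}, its logarithm is $mM(\log\gamma_q+o(1))$ as $m\to\infty$.
\end{proof}

\section{Modular flow polynomials at nonpositive integers}

Let $G$ be connected, loopless and bridgeless, with $n=n(G)\ge1$. Put $H(z):=z^nT_G(0,1/z)$. By \eqref{Rec},
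\[
\bar\varphi(G,q)=(q+1)^nH\bigl(\tfrac1{q+1}\bigr).
\]
We need the graphic case of the formula for the Hilbert series of an internal zonotopal algebra.

\begin{thm}[Holtz and Ron \cite{HR}, Ardila and Postnikov \cite{AP}]
Let $I\subseteq\R[y_v:v\in V]$ be the ideal generated by $\sum_{v\in V}y_v$ and by the powers $(\sum_{v\in S}y_v)^{|\partial S|-1}$ for which $\partial S$ is a minimal nonempty cut. Then the quotient by $I$ has Hilbert series $H(z)$.
\end{thm}

If $v$ is not a cut vertex, then $y_v^{\deg v-1}\in I$. Taking the standard monomials for any term order, we obtain a set $\mathcal M\subseteq\Z_{\ge0}^V$, closed under decreasing coordinates, such that
\begin{equation}\label{Ideal}
H(z)=\sum_{\mu\in\mathcal M}z^{\mu(V)},\qquad
\mu_v\le\deg v-2\ \text{ if $v$ is not a cut vertex}.
\end{equation}

\begin{prop}\label{Growth}
Let $G$ be nonseparable and $q\ge0$. Put $\lambda_q:=\frac{(q+2)^2}{4(q+1)}$. Then $\bar\varphi(G,q)\ge\lambda_q^{\,n}\,\bar\varphi(G,0)$.
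\end{prop}

\begin{proof}
Let $0<z\le1$, and choose $\mu\in\mathcal M$ with probability $z^{\mu(V)}/H(z)$. Given the other coordinates, $\mu_v$ takes the values $j=0,\dots,m$ with weights $z^j$, for some $m\le\deg v-2$. Pairing $j$ with $m+1-j$ shows that
\[
(1+z)\sum_{j=0}^mjz^j-mz\sum_{j=0}^mz^j=\sum_{j=1}^m(2j-1-m)z^j\le0.
\]
Thus the mean of $\mu_v$ is at most $(\deg v-2)z/(1+z)$. Summing over $v$ and using \eqref{Degrees}, we get $H'(z)/H(z)\le(2n-2)/(1+z)$. So $H(z)/(1+z)^{2n-2}$ is nonincreasing on $(0,1]$. Comparing $z=1/(q+1)$ with $z=1$ gives
\[
\bar\varphi(G,q)\ge(q+1)\lambda_q^{\,n-1}\bar\varphi(G,0).
\]
Finally, $q+1\ge\lambda_q$.
\end{proof}

We next show that $\lambda_1=9/8$ cannot be improved. The examples are close to cubic graphs of large girth. Our count of their classes matches the growth rate that Bencs and Csikv\'ari \cite{BC} expect for such graphs.

\begin{prop}\label{Sharp}
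There are bridgeless graphs with $n(G)\to\infty$ and
\[
\bar\varphi(G,1)\le(9/8+o(1))^{n(G)}\,\bar\varphi(G,0).
\]
\end{prop}

\begin{proof}
Fix $0<\eta<1/8$, and choose $k$ with $(1-\eta)^k\le\eta/4$. Let $K$ be a cubic graph of girth greater than $k$ with $m\ge2/\eta$ vertices. For $b\in\{1,2\}^{V(K)}$, call a nonempty vertex set $S$ \emph{$b$-dense} if every $v\in S$ has more than $b_v$ neighbors in $S$.

Choose $b$ uniformly at random. Independently, put each vertex into a set $Z$ with probability $\eta$. Let $C(b)$ be the union of the $b$-dense sets disjoint from $Z$. For adjacent vertices $u,v$, let $A_0(u,v)$ be the sure event. Let $A_{j+1}(u,v)$ be the event that $v\notin Z$ and $Y\ge b_v$, where $Y$ counts the neighbors $u'\ne u$ of $v$ for which $A_j(v,u')$ holds. By induction on $j$, if $v\in C(b)$, then $A_j(u,v)$ holds for every neighbor $u$.

For $j<k$, the girth condition makes $Y$ independent of the choices made at $v$. Therefore
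\[
\Pr A_{j+1}(u,v)=(1-\eta)\,\frac{\Pr(Y\ge1)+\Pr(Y\ge2)}2=(1-\eta)\,\frac{\E Y}2.
\]
It follows that $\Pr A_k(u,v)=(1-\eta)^k$, and so $\E|C(b)|\le\eta m/4$. The same holds for $C(3-b)$.

The union of $Z$, $C(b)$, $C(3-b)$ and one fixed vertex thus has expected size at most $2\eta m$. By Markov's inequality, at least $2^{m-1}$ vectors $b$ admit a nonempty set $W$, with $|W|\le4\eta m$, that meets all $b$-dense and all $(3-b)$-dense sets. There are at most $\exp(h(4\eta)m)$ sets of size at most $4\eta m$. Hence a single set $W$ serves for a family of vectors $b$ having at least
\begin{equation}\label{Many}
2^{m-1-4\eta m}\exp(-h(4\eta)m)
\end{equation}
distinct restrictions to $V(K)-W$.

Form $G$ by identifying $W$ to one vertex $w$ and deleting loops. Extend each of these restrictions to $w$ so that $b(V(G))=|E(G)|$. We show that the result is interior. A minimal nonempty set $S\not\ni w$ with $b(S)\le e(S)$ would have at least two vertices. It would satisfy $e(S)-e(S-v)>b_v$ for all $v\in S$, and so be $b$-dense. Hence $b(S)>e(S)$ for all nonempty $S\not\ni w$. For the complement of such a set, the same argument gives
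\[
b(S^c)-e(S^c)=(3-b)(S)-e(S)>0.
\]
Adding the two inequalities shows that $|\partial S|\ge2$. So $G$ is connected and bridgeless, and $b\in\D(G)$. Thus \eqref{Many} is a lower bound for $\bar\varphi(G,0)$.

We have $(m-|W|)/2\le n(G)\le m/2+|W|$. A vertex of degree $3$ in a bridgeless graph is not a cut vertex. Hence \eqref{Ideal} gives $\bar\varphi(G,1)=2^{n(G)}H(\frac12)\le2^{n(G)+1}(3/2)^m$. Consequently
\[
\log\frac{\bar\varphi(G,1)}{\bar\varphi(G,0)}\le m\Bigl(\tfrac12\log\tfrac98+8\eta\log2+h(4\eta)\Bigr)+2\log2.
\]
Divide by $n(G)$ and let $\eta\to0$.
\end{proof}

\section{Comparison of integral and modular flow polynomials}

We now average Proposition~\ref{Bethe} over $\Omega_t(G)$. Let $F$ be a continuous function on the simplex $\{a\in\R^d\mid a_i\ge0,\ \sum a_i=1\}$. Let $\bar M_q(F)$ be its mean over the points with coordinates in $\frac1q\Z$. For $q\ge d$, let $M_q(F)$ be its mean over those of these points whose coordinates are all positive. For $d=2$ we identify the simplex with $[0,1]$. In $M_q(\Phi)$ and $\bar M_q(\Phi)$ we always take $d=3$.

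\begin{lemma}\label{Urn}
If $F$ is concave, then $\bar M_q(F)$ is nondecreasing in $q$, and $M_q(F)$ is at least the mean of $F$ over the simplex. In particular, $M_q(h)\ge\frac12$ and $M_q(\Phi)\ge\frac1{12}$.
\end{lemma}

\begin{proof}
We use the P\'olya urn coupling. Take a uniformly random nonnegative integer vector $k$ with sum $q+1$, and decrease its $i$th entry by one with probability $k_i/(q+1)$. The result $k'$ is uniform among such vectors with sum $q$, and $\E(k'/q\mid k)=k/(q+1)$. Jensen's inequality gives $\bar M_q\le\bar M_{q+1}$.

Next take a uniformly random positive integer vector $k$ with sum $q$, and increase its $i$th entry by one with probability $k_i/q$. Again the result $k'$ is uniform, and $\E(k'/(q+1)\mid k)=k/q$. Thus $M_{q+1}\le M_q$, and the limit is the mean over the simplex. Finally, $\int_0^1h=\frac12$, and the mean of $\Phi$ over the triangle is $3\int_0^1(1-s)g(s)\,ds=\frac1{12}$.
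\end{proof}

\begin{lemma}\label{Four}
Let $r$ and $s$ be random variables, each uniform on $\{\frac1q,\dots,\frac{q-1}q\}$, with any joint distribution. Then $\E\,\Phi(r,1-r,s,1-s)>\frac16$.
\end{lemma}

\begin{proof}
Put $y=\sqrt{z_1/z_2}$, $y'=\sqrt{z_3/z_4}$, $Y=y+1/y$ and $Y'=y'+1/y'$. Since $(Y-2)(Y'-2)\ge0$,
\[
\frac{\sigma_2(z_1,z_2,z_3,z_4)}{\sqrt{z_1z_2z_3z_4}}\ge YY'+2\ge\frac23(Y+1)(Y'+1).
\]
Hence $\Phi(r,1-r,s,1-s)\ge\kappa(r)+\kappa(s)-\log\frac32$, where
\[
\kappa(r):=\log\inf_{y>0}\frac{1+y+y^2}{y^{2r}}-h(r).
\]

Write $\theta=\log y$ and $\Lambda(\theta)=\log(1+y+y^2)$. The infimum is attained where $\Lambda'=2r$, and $\kappa''=-4/\Lambda''+1/(r(1-r))$. Direct calculation gives $\Lambda'(2-\Lambda')-\Lambda''=y/(1+y+y^2)$. Therefore
\[
-r(1-r)\kappa''(r)\,dr=\frac{dy}{2(1+y+y^2)}.
\]
In particular, $\kappa$ is concave. It tends to $0$ at both ends of $[0,1]$, where $\kappa'$ grows only logarithmically. Integrating by parts twice,
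\[
\int_0^1\kappa=-\frac12\int_0^1r(1-r)\kappa''(r)\,dr=\frac14\int_0^\infty\frac{dy}{1+y+y^2}=\frac{\pi}{6\sqrt3}.
\]
By Lemma~\ref{Urn}, the required mean is at least $\frac\pi{3\sqrt3}-\log\frac32=0.199\ldots$.
\end{proof}

\begin{prop}\label{Positive}
For any graph $G$, any $q\ge2$ and any vertex $v$ of degree $d\ge2$,
\[
\sum_{x\in\Omega_q(G)}\Phi(x_v)\ge\frac{d-2}{12}\,|\Omega_q(G)|.
\]
\end{prop}

\begin{proof}
We use induction on $d$, for all graphs at once. We may assume that $\Omega_q(G)\ne\emptyset$, so that $G$ is bridgeless. The case $d=2$ is trivial, and the case $d=3$ follows from Lemmas~\ref{Uniform} and~\ref{Urn}.

Let $d\ge4$ and write $x_v=(a_1,\dots,a_d)$. Form $G'$ by splitting $v$ into a vertex $v'$ carrying the first two half-edges and a vertex $v''$ carrying the others. Form $G''$ from $G'$ by adding an edge $v'v''$.

The points with $a_1+a_2\ne1$ correspond bijectively to $\Omega_q(G'')$. For them, Lemma~\ref{Phi}(a) gives $\Phi(x_v)\ge\Phi(x_{v'})+\Phi(x_{v''})$. The two new vertices have degrees $3$ and $d-1$ in $G''$. By induction, these points contribute at least $\frac{d-2}{12}|\Omega_q(G'')|$.

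The points with $a_1+a_2=1$ form $\Omega_q(G')$. For them, Lemma~\ref{Phi}(a) gives
\[
\Phi(x_v)\ge\Phi(a_1,1-a_1,a_3,1-a_3)+\Phi(a_3,\dots,a_d).
\]
If $\Omega_q(G')$ is nonempty, then $a_1$ and $a_3$ are each uniform on it by Lemma~\ref{Uniform}. The first term has mean at least $\frac16$ by Lemma~\ref{Four}. The second has mean at least $\frac{d-4}{12}$ by induction. So these points contribute at least $\frac{d-2}{12}|\Omega_q(G')|$.
\end{proof}

\begin{prop}\label{Negative}
Let $G$ be nonseparable, let $q\ge1$, and let $v$ have degree $d$. Then $\E_{-q}\,\Phi(x_v)\ge(d-2)\bar M_q(\Phi)$.
\end{prop}

\begin{proof}
Assume $d\ge3$ and write $x_v=(a_1,\dots,a_d)$. Put $s_1=a_1$ and $s_{d-1}=1-a_d$. For $1<j<d-1$, let $s_j$ be the fractional part of $a_1+\dots+a_j$. Repeated use of Lemma~\ref{Phi}(a) gives
\[
\Phi(x_v)\ge\sum_{j=2}^{d-1}\Phi(\tau_j(x)),\qquad\tau_j(x):=(s_{j-1},a_j,1-s_j).
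\]

Fix $j$. Form $G_j$ by replacing $v$ with a path $v'wv''$. Attach the first $j-1$ half-edges to $v'$, the $j$th to $w$, and the rest to $v''$. Since $G$ is nonseparable, $G_j$ is bridgeless. Contracting the path returns $G$. By \eqref{Rec}, deletion-contraction, and the nonnegativity of the coefficients of the Tutte polynomial, $\bar\varphi(G_j,q)\ge\bar\varphi(G,q)$.

Every cut of $G$ is a cut of $G_j$. So each $x'\in\Omega_{-q}(G_j)$ restricts to some $x\in\Omega_{-q}(G)$. If $x'_w\in(0,1)^3$, then $x'_w=\tau_j(x)$, and $x$ determines $x'$. Since $\Phi(\tau_j(x))\ge0$ for all $x$, Lemma~\ref{Uniform} gives
\[
\sum_{x\in\Omega_{-q}(G)}\Phi(\tau_j(x))\ge\frac{\bar\varphi(G_j,q)}{(q+1)(q+2)}\sum_a\Phi(a)=\bar\varphi(G_j,q)\,\bar M_q(\Phi).
\]
Here $a$ runs over the triples in $\{\frac1q,\dots,\frac{q-1}q\}^3$ with sum $1$ or $2$. The equality holds because $\bar M_q$ is a mean over $(q+1)(q+2)/2$ points and $\Phi$ vanishes on the boundary of the triangle. Now sum over $j$.
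\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ratio-Thm}]
By Theorem~\ref{CS}, $|\phz(G,0)|=\bar\varphi(G,1)$ and $|\varphi(G,0)|=\bar\varphi(G,0)$. So optimality follows from Proposition~\ref{Sharp}.

For the lower bounds, let $G$ be nonseparable and $n=n(G)$. The case $t=0$ is Proposition~\ref{Growth} with $q=1$. For $t\ne0$ we may assume that $\Omega_t(G)\ne\emptyset$. By \eqref{Mean} and Jensen's inequality, it suffices to bound $\E_t\log N(d_x)$ from below.

\emph{Case $t=q>0$.} Here $q\ge2$. Propositions~\ref{Bethe} and~\ref{Positive}, Lemmas~\ref{Uniform} and~\ref{Urn}, and \eqref{Degrees} give
\[
\E_q\log N(d_x)\ge M_q(h)+\frac{2n-2}{12}\ge\frac n6>n\log\frac98.
\]

\emph{Case $t=-q$ with $1\le q\le10$.} By total unimodularity, each lattice point of $qP_b$ is a sum of $q$ lattice points of $P_b$ \cite{BT}. Hence $\bar\varphi_b(q)\le N(b)^q$. The numbers $\pi_b=\bar\varphi_b(q)/\bar\varphi(G,q)$ form a probability distribution on a set of size $\bar\varphi(G,0)$, so its entropy is at most $\log\bar\varphi(G,0)$. By Proposition~\ref{Growth},
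\[
q\,\E_{-q}\log N(d_x)\ge\log\bar\varphi(G,q)+\sum_b\pi_b\log\pi_b\ge\log\frac{\bar\varphi(G,q)}{\bar\varphi(G,0)}\ge n\log\lambda_q.
\]
It remains to check that $\lambda_q\ge(9/8)^q$. This holds for $\lambda_1=9/8$ and $\lambda_2=4/3$. In general $\lambda_q>(q+3)/4$. The inequality $(q+3)/4\ge(9/8)^q$ holds at $q=3$, and also at $q=10$, where $(9/8)^{10}=3.247\ldots$. By convexity it holds in between.

\emph{Case $t=-q$ with $q\ge11$.} Propositions~\ref{Bethe} and~\ref{Negative}, Lemmas~\ref{Uniform} and~\ref{Urn}, and \eqref{Degrees} give
\[
\E_{-q}\log N(d_x)\ge\bar M_2(h)+(2n-2)\bar M_{11}(\Phi).
\]
We have $\bar M_2(h)=\frac13\log2>\log\frac98$. Also $\bar M_{11}(\Phi)=\frac1{78}\cdot\frac32\sum_{j=0}^{11}(12-j)g(\frac j{11})$, so that
\begin{align*}
572\,\bar M_{11}(\Phi)&=\sum_{j=1}^{10}j(11-2j)\log\frac{11}j\\
&=178\log2+117\log3+85\log5+21\log7-165\log11.
\end{align*}
This equals $33.93\ldots$, whereas $286\log\frac98=33.68\ldots$. Hence $2\bar M_{11}(\Phi)>\log\frac98$, and \eqref{Main} follows.
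\end{proof}

\section{Connection with multiple tilings}

Fix a reference orientation of $G$, and let $\Delta$ be the polytope of real flows with all values in $[-1,1]$. Let $f$ be a real flow with no integer value, and let $x$ be the fractional orientation obtained by reducing $f$ modulo $1$. The points of $\Delta$ that differ from $f$ by an integer flow are the points $x-y$, where $y$ is an orientation with $d_y=d_x$. So the class sizes are the multiplicities with which the lattice translates of $\Delta$ cover the flow space.

We use a theorem of Gravin, Robins and Shiryaev \cite{GRS}: if the lattice translates of a full-dimensional convex polytope cover almost every point the same number of times, then its facets are centrally symmetric.

\begin{lemma}\label{Facets}
Let $G$ be nonseparable and $3$-edge-connected. If all facets of $\Delta$ are centrally symmetric, then $G$ is $B_3$ or $K_4$.
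\end{lemma}

\begin{proof}
Let $e$ be an edge, directed from $v$ to $u$. There are two edge-disjoint paths from $u$ to $v$ in $G-e$. Hence some flow has $f(e)=1$ and $|f|\le\frac12$ elsewhere, and $F=\{f\in\Delta\mid f(e)=1\}$ is a facet. Let $p$ be its center. For each edge $e'$, the value $p(e')$ is the midpoint of the range of $f(e')$ on $F$.

Suppose that $e'\ne e$ lies in no $3$-edge cut with $e$. Then every cut has at least as many edges outside $\{e,e'\}$ as in it. By Hoffman's circulation theorem, both $f(e')=1$ and $f(e')=-1$ occur on $F$, so $p(e')=0$.

Call $S$ \emph{tight} if $u\in S$, $v\notin S$ and $|\partial S|=3$. By submodularity, tight sets are closed under intersection. For tight $S$, the two edges of $\partial S-e$ carry a total flow of $1$ out of $S$. Each can carry $0$, because some cycle through $e$ avoids it. The outward flow on each therefore has range $[0,1]$. We conclude that $p$ carries $1$ on $e$, carries $\frac12$ outward on each other edge leaving a tight set, and vanishes elsewhere.

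By conservation, two edges $e_1,e_2$ carry flow out of $u$. Intersecting tight sets for $e_1$ and $e_2$ gives a tight set $S$ with $\partial S=\{e,e_1,e_2\}$. Since $u$ is not a cut vertex, $S=\{u\}$. As $e$ and its direction were arbitrary, $G$ is cubic. If it has parallel edges, then it is $B_3$ by $3$-edge-connectivity.

Otherwise write $e_i=ua_i$ for $i=1,2$. Some edge $e_i'$ carries flow out of $a_i$, and it leaves a tight set $S_i\ni a_i$. If $a_2\notin S_1$, then $\partial(S_1-u)=\{e_1,e_1'\}$, which is impossible. Similarly $a_1\in S_2$. So $S=S_1\cap S_2$ contains $u,a_1,a_2$, and $\partial S=\{e,e_1',e_2'\}$. At most two edges leave $S-\{u,a_1,a_2\}$, so this set is empty. The third edge at $a_1$ must then end at $a_2$. Thus any two neighbors of any vertex are adjacent, and $G=K_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Prop-Thm}]
Suppose that $\phz=c\,\varphi$. Evaluating \eqref{Sums} at $t=0$ and $t=-1$ gives
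\[
\sum_bN(b)=c\,|\D(G)|,\qquad\sum_bN(b)^2=c\sum_bN(b).
\]
Hence $\sum_b(N(b)-c)^2=0$, which is (b). Conversely, (b) implies (a) by \eqref{Sums}.

Condition (b) holds for $G$ if and only if it holds for every block. Contracting an edge of a $2$-edge cut in a block changes neither flow polynomial and yields a block. So we may assume that $G$ is a loop, or is nonseparable and $3$-edge-connected. Then (b) implies (c) by the tiling theorem and Lemma~\ref{Facets}. Finally, $\phz/\varphi$ equals $2$ for a loop, and equals $3$ for $B_3$ and $4$ for $K_4$ \cite[Example 3.4]{BZ}. Thus (c) implies (a).
\end{proof}

\begin{exmp}
The exponential bounds do not extend to regular matroids. The flows of the cographic matroid of $K_{n+1}$ are the tensions of $K_{n+1}$, which form a lattice of rank $n$. There are $(q-1)\cdots(q-n)$ nowhere-zero tensions modulo $q$. A nowhere-zero integer tension with absolute values below $q$ is an injection of the vertices into $\{0,\dots,q-1\}$ that takes the value $0$. There are $(n+1)(q-1)\cdots(q-n)$ of these. So the ratio is exactly the factor $n+1$ of \eqref{Kochol}.
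\end{exmp}

\noindent{\bf Remark.} We have not determined the best base in \eqref{Main} when $t$ is restricted to positive integers. It is at least $\exp(1/6)$ by Theorem~\ref{Ratio-Thm}. It is at most $4/3$, as one sees at $t=3$ from cubic bipartite graphs with few perfect matchings \cite{SchV}.

\end{document}
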